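\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newcommand{\e}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\CL}{\mathcal L}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}

\title{Exact asymptotics of the worst case extrapolation error for completely monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two completely monotone functions that agree on an interval to relative
precision $\e$ in $L^2$ may still differ at a point to the right of it. Brown and
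Grabovsky proved that the largest relative discrepancy is $\e^{\gamma+o(1)}$, with
an explicit exponent $\gamma$. We show that it is asymptotically equal to
$C\e^{\gamma}$ and give an explicit formula for $C$. At the end-point of the
interval there is an additional factor $|\ln\e|$. We then allow the extrapolation
point to depend on $\e$ in an arbitrary way and find the leading term in every
regime. The law changes its form at distances of order $|\ln\e|^{-2}$,
$|\ln\e|^{1/2}$ and $|\ln\e|$ from the interval. As a consequence we obtain a
two-sided estimate that is uniform over the whole half-line.
\end{abstract}

\tableofcontents

\section{Introduction}
By Bernstein's theorem \cite{bern}, completely monotone functions (CMF) are the
Laplace transforms of positive measures. They describe relaxation processes with
many time scales, and their recovery from measurements is a classical ill-posed
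problem \cite{isvy}. A basic question is how well approximate values of a CMF on an
interval determine its values elsewhere.

Brown and Grabovsky \cite{BG} studied the largest relative discrepancy
$\Delta^{x_0}(\e)$ at a point $x_0\ge1$ between two CMFs whose relative discrepancy
in $L^2(0,1)$ is at most $\e$. Their main result \cite[Theorem 2.1]{BG} is
\begin{equation}\label{BG}
\Delta^{x_0}(\e)=\e^{\gamma(x_0)+o(1)},\qquad
\gamma(x_0)=\frac2\pi\arcsin\frac1{x_0}.
\end{equation}
This leaves open whether $\Delta^{x_0}(\e)=O(\e^{\gamma(x_0)})$. We prove that, as
$\e\to0^+$,
\begin{equation}\label{law}
\Delta^{x_0}(\e)\sim C(x_0)\,\e^{\gamma(x_0)}\quad(x_0>1),\qquad
\Delta^{1}(\e)\sim\frac{\sqrt2}{\pi}\,\e|\ln\e|,
\end{equation}
where $C(x_0)$ is given by (\ref{C}). We also determine the leading term when $x_0$
varies with $\e$, with no restriction on how it varies.

Power laws whose exponent is a harmonic measure are typical of analytic
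continuation; see \cite{deto,tref}. For Hilbert spaces of analytic functions they
were studied by Grabovsky and Hovsepyan \cite{GH1}, who also considered Stieltjes
functions \cite{GH2}. The result closest to ours is \cite[Theorem 4.1]{BG}. It gives
asymptotics of the form (\ref{law}), with a constant $C_*(x_0)$, for a model problem
in which the difference of two CMFs is replaced by a function in the unit ball of
the Hardy space. The passage from the model to CMFs in \cite{BG} preserves only the
exponent. It turns out that the model predicts the correct order, but that
$C/C_*$ is a nonconstant function of $x_0$. Hardy space relaxations of related
extremal problems for signed measures are used in statistics by Polyanskiy and Wu
\cite{PW}.

We work directly with the signed spectral measure of the difference. From \cite{BG}
we take the conformal map of the slit half-plane onto a strip and the elementary
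norm inequalities. The use of outer functions to identify a leading constant
follows Szeg\H o and Widom \cite{szego,widom}. Stationary phase has long been used
to compute $\ell^1$ norms of Fourier coefficients of high powers of inner functions
\cite{girard}, and it plays a similar role here.

The proof has three main steps. First, we write a Poisson formula with a rapidly
oscillating weight and bound its kernel pointwise in the spectral variable. This
gives an upper bound with no loss. Second, we match this bound by measures that
resemble combs of alternating point masses. They are built from one oscillating
density by adding odd harmonics whose Laplace transforms are negligible. Third, we
optimize the amplitude of the comb. This leads to a quadratic integral equation of
the same kind as Chandrasekhar's $H$-equation \cite{chandra}, which is likewise
solved by Wiener--Hopf factorization.

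\section{Preliminaries and problem formulation}
For a real measure $\si$ on $[0,\infty)$ let $\CL\si(z)=\int e^{-zt}d\si(t)$. We
identify absolutely continuous measures with their densities. Let $\|\cdot\|_2$ be
the $L^2(0,1)$ norm, and let $\mathfrak C_2$ be the cone of functions $f=\CL\si$
with $\si\ge0$ and $\|f\|_2<\infty$. By homogeneity, the worst case error of
\cite{BG} is
\begin{equation}\label{fg}
\Delta^{x_0}(\e)=\sup\bigl\{|f(x_0)-g(x_0)|:\ f,g\in\mathfrak C_2,\
\|f\|_2+\|g\|_2=1,\ \|f-g\|_2\le\e\bigr\}.
\end{equation}
We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ lies between two positive
constants. The letter $K$ denotes constants that may change from line to line. We put
\[
\gamma=\gamma(x_0),\qquad\theta=\arccos\frac1{x_0},\qquad\mu=\frac2\pi\ln\frac1\e .
\]

\begin{theorem}\label{th:main}
Formulas (\ref{law}) hold with
\begin{equation}\label{C}
C(x_0)=\sqrt{\frac{x_0}{4\pi(x_0^2-1)\gamma^\gamma(1-\gamma)^{1-\gamma}}}\
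\exp\left(\frac1\pi\int_0^\theta\ln\bigl(4F(\phi)\bigr)d\phi\right),
\end{equation}
where
\begin{equation}\label{F}
F(\phi)=\frac{(s+\sin\phi)^{3/2}\,\bigl(s-\tan\frac\phi2\bigr)\cos^2\phi}
{(s-\sin\phi)^{1/2}\,(s^2+s^2\cos^2\phi-\sin^2\phi)},\qquad s=\sin\theta .
\end{equation}
\end{theorem}

To describe distant points $x_0$ we need two functions of one variable. For
$0<\nu<\infty$ let $m_\nu$ be $1+1/\nu$ times the Lebesgue measure on $(0,\nu)$. Let
$m_\infty$ be the Lebesgue measure on $(0,\infty)$ and $m_0$ the unit mass at $0$.
For a probability density $\rho$ on $(0,\infty)$ define
\begin{equation}\label{Theta}
\Theta_\nu(\rho)=\sup\left\{\int_0^\infty\rho\ln S\,d\tau:\ S=\CL(vm_\nu),\ v\ge0,\
\int v^2dm_\nu\le1\right\}.
\end{equation}
The first function is
\[
V(\nu)=e^{-\Theta_\nu(\rho_0)},\qquad\rho_0(\tau)=\frac1{\pi\sqrt\tau\,(1+\tau)} .
\]
It is positive and finite on $[0,\infty]$. We have $V(0)=1$, and we will see that
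$V(\infty)=2^{1/4}e^{2\mathbf G/\pi}$, where $\mathbf G$ is Catalan's constant. The
second function is a supremum over real measures $\fm$ on $\R$ with a spectral gap:
\begin{equation}\label{E}
\CE(\la)=\sup\left\{\int_\R e^{-u^2}d\fm(u):\ |\fm|(\R)\le1,\
\widehat\fm(\xi)=0\text{ for }|\xi|\le2\sqrt\la\right\},
\end{equation}
where $\widehat\fm(\xi)=\int e^{i\xi u}d\fm(u)$. Clearly $\CE>0$ and $\CE(0)=1/2$. For
$\la>0$ the Hahn--Banach theorem identifies $\CE(\la)$ with the uniform distance from
the Gaussian to the Schwartz functions with spectrum in $[-2\sqrt\la,2\sqrt\la]$.

\begin{theorem}\label{th:all}
Let $\e\to0^+$ and let $x_0\ge1$ depend on $\e$.
\begin{itemize}
\item[(a)] If $x_0\to1$, then, with $I_0$ and $I_1$ the modified Bessel functions,
\[
\Delta^{x_0}(\e)\sim\e\mu\sqrt{\frac{I_0(\mu\theta)^2-I_1(\mu\theta)^2}2}.
\]
\item[(b)] If $x_0\to x_*\in(1,\infty)$, then
$\Delta^{x_0}(\e)\sim C(x_*)\,\e^{\gamma(x_0)}$.
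\item[(c)] If $x_0\to\infty$, $\mu/x_0\to\infty$ and $\mu/x_0^2\to\nu_*\in[0,\infty]$, then
\[
\Delta^{x_0}(\e)\sim\frac{V(\nu_*)}{2\sqrt\pi}\sqrt{\frac1{x_0}+\frac{x_0}\mu}\ \e^{\gamma(x_0)}.
\]
\item[(d)] If $\mu/x_0\to\la_*\in[0,\infty)$, then $\Delta^{x_0}(\e)\to\CE(\la_*)$.
\end{itemize}
\end{theorem}
All limits are taken along sequences, whose index we suppress. Every sequence with
$\e\to0^+$ has a subsequence of one of these four kinds. Theorem~\ref{th:main} is the
case of constant $x_0$ in (a) and (b). We do not have closed forms for $V$ and $\CE$
at intermediate arguments, and we do not estimate rates of convergence.

\begin{corollary}
There is $\e_0>0$ such that, with absolute constants, for all $x_0\ge1$ and $\e\le\e_0$
\[
\Delta^{x_0}(\e)\asymp\left(\frac1{\sqrt{x_0-1}+1/\mu}+\sqrt{\frac{x_0}{x_0+\mu}}\right)\e^{\gamma(x_0)}.
\]
\end{corollary}
\begin{proof}
Otherwise the ratio of the two sides tends to $0$ or $\infty$ along a sequence of one
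of the kinds (a)--(d). Theorem~\ref{th:all} excludes this; in case (a) use (\ref{W})
below and $\e^\gamma=\e e^{\mu\theta}$.
\end{proof}

The proof begins by replacing the pair $(f,g)$ with one signed measure. Introduce the
norm $N(\si)=\|\CL|\si|\|_2$ and the \emph{$\si$-problem}
\begin{equation}\label{D}
D=\sup\{\CL\si(x_0):\ N(\si)\le1,\ \|\CL\si\|_2\le\e\}.
\end{equation}

\begin{lemma}
We have $D/(1+\e)\le\Delta^{x_0}(\e)\le D$. The value of $D$ does not change if $\si$ is
required to have compact support.
\end{lemma}
\begin{proof}
If $f,g$ are admissible in (\ref{fg}), then the difference of their measures is
admissible in (\ref{D}). Conversely, let $\si$ be admissible and put $f=\CL\si_+$,
$g=\CL\si_-$. Then $\|f\|_2+\|g\|_2\le\|f+g\|_2+\|f-g\|_2\le1+\e$. Add the same
nonnegative constant to $f$ and $g$ to make this sum equal to $1+\e$, and divide by
$1+\e$. This gives the first inequality. The last assertion follows by restricting
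$\si$ to $[0,n]$, multiplying by a factor slightly less than $1$, and using dominated
convergence.
\end{proof}

It therefore suffices to find the asymptotics of $D$. We will often use the following
consequence of the Paley--Wiener theorem and Hilbert's inequality (cf.\
\cite[Lemmas 3.1, 3.2]{BG}). If $h$ belongs to the Hardy space $H^2$ of the right
half-plane and is real on $(0,\infty)$, then $h=\CL\si$ with a real density $\si$, and
\begin{equation}\label{H2}
N(\si)\le\sqrt\pi\,\|\si\|_{L^2(0,\infty)}=\Bigl(\int_0^\infty|h(iy)|^2dy\Bigr)^{1/2}.
\end{equation}

\section{The amplitude problem}
This section treats problem (\ref{Theta}), which determines the slowly varying
amplitude of a nearly extremal measure. For $\nu\in[0,\infty]$ put $k_\nu=\CL m_\nu$ and
\[
N_\nu(a)^2=\int(\CL|a|)^2dm_\nu=\iint k_\nu(\tau+\tau')\,d|a|(\tau)\,d|a|(\tau').
\]
If $0<\nu<\infty$ and $\si^\nu$ is the image of $\si$ under $t\mapsto\tau=t/\nu$, then
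\begin{equation}\label{scale}
N_\nu(\si^\nu)=\sqrt{1+\nu}\,N(\si).
\end{equation}
We have $k_\nu(t)=(1+\nu)(1-e^{-\nu t})/(\nu t)$, $k_0=1$ and $k_\infty(t)=1/t$. Thus
$k_\nu(t)$ is continuous on $[0,\infty]\times(0,\infty)$. From
$1/(1+x)\le(1-e^{-x})/x\le\min(1,1/x)$ we get
\begin{equation}\label{k}
\frac1{1+t}\le k_\nu(t)\le1+\frac1t .
\end{equation}

\begin{lemma}\label{lem:N}
\begin{itemize}
\item[(i)] $\int(1+\tau)^{-1}d|a|\le N_\nu(a)$, and
$N_\nu(a)\le3\|(1+\tau)a\|_{L^2(0,\infty)}$ if $a$ is a density.
\item[(ii)] If $\nu\to\nu_*$ and $J\subset(0,\infty)$ is compact, then
$N_\nu(a)=(1+o(1))N_{\nu_*}(a)$ uniformly over measures supported in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
By (\ref{k}), $k_\nu(\tau+\tau')\ge(1+\tau)^{-1}(1+\tau')^{-1}$. By (\ref{k}) and Hilbert's
inequality, $N_\nu(a)^2\le\|a\|_{L^1}^2+\pi\|a\|_{L^2}^2$. This gives (i). Part (ii) holds
because $k_\nu/k_{\nu_*}\to1$ uniformly on $J+J$.
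\end{proof}

\begin{lemma}\label{lem:S}
Let $\rho>0$ be a probability density with $\int\rho|\ln\tau|\,d\tau<\infty$. Then the
supremum in (\ref{Theta}) is finite and attained. If $S$ is a maximizer and $a=\rho/S$,
then $N_\nu(a)=1$,
\begin{equation}\label{Sdual}
\int S\,d|a'|\le N_\nu(a')\quad\text{for every measure }a',
\end{equation}
and
\begin{equation}\label{Sbd}
\frac1{K(1+\tau)}\le S(\tau)\le\sqrt{1+\frac1\tau}.
\end{equation}
\end{lemma}
\begin{proof}
The argument is the usual variational one for Lozanovskii's factorization \cite{loz}.
By the Cauchy--Schwarz inequality every admissible $S$ satisfies (\ref{Sdual}) and
$S(\tau)^2\le k_\nu(2\tau)$, which gives the upper bound in (\ref{Sbd}). The choice
$v=e^{-x}/2$ shows that $\Theta_\nu(\rho)>-\infty$. The admissible $v$ form a weakly
compact set, and $S(\tau)$ is weakly continuous in $v$. Fatou's lemma now gives a
maximizer $v$.

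Let $\tilde S=\CL(\tilde vm_\nu)$ be admissible. As $t$ decreases from $1/2$ to $0$, the
functions $t^{-1}\ln(1+t(\tilde S/S-1))$ are bounded below and increase to
$\tilde S/S-1$. Their integrals against $\rho$ are nonpositive by optimality. Hence
\[
\int\tilde v\,\CL a\,dm_\nu=\int\rho\,\frac{\tilde S}S\,d\tau\le1,
\]
with equality for $\tilde v=v$. Therefore $N_\nu(a)=1$ and $v=\CL a$ in $L^2(m_\nu)$. So
$S(\tau)=\int k_\nu(\tau+\tau')a(\tau')d\tau'$, and the lower bound in (\ref{Sbd}) follows
from (\ref{k}).
\end{proof}

For $\nu=\infty$ the amplitude thus solves
$a(\tau)\int a(\tau')(\tau+\tau')^{-1}d\tau'=\rho(\tau)$. In this case $S$ is a Wiener--Hopf
factor of
\begin{equation}\label{T}
T(\xi)=\int_0^\infty\frac{2\tau\rho(\tau)}{\tau^2+\xi^2}\,d\tau .
\end{equation}

\begin{lemma}\label{lem:WH}
If $T\ln T\in L^1(0,\infty)$, then
$\displaystyle\Theta_\infty(\rho)=\frac1{2\pi}\int_0^\infty T\ln T\,d\xi$.
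\end{lemma}
\begin{proof}
Note that $\int_0^\infty T=\pi$. An admissible $S$ lies in $H^2$ and satisfies
$\int_0^\infty|S(i\xi)|^2d\xi\le\pi$. Since $\ln|S|$ is majorized by its Poisson integral,
and $T\ln|S|^2\le T\ln T+|S|^2-T$, we get
\[
\int\rho\ln S\,d\tau\le\frac1{2\pi}\int_0^\infty T(\xi)\ln|S(i\xi)|^2d\xi\le
\frac1{2\pi}\int_0^\infty T\ln T\,d\xi .
\]
Because $T\ge1/(K(1+\xi^2))$, there is an outer function $S\in H^2$, positive on
$(0,\infty)$, with $|S(i\xi)|^2=T(\xi)$. It gives equality in both places. It equals
$\CL v$ with $v$ real and of unit norm, and replacing $v$ by $|v|$ does not decrease $S$
on $(0,\infty)$.
\end{proof}

\section{The $\si$-problem at intermediate distances}
In this section we prove parts (b) and (c) of Theorem~\ref{th:all} together. For fixed
$x_0>1$ only case (b) is needed, and the scale $\de$ below equals $1$.

\subsection{Reduction to a strip}
The map $z=1/\sin\om$ takes the strip $\Sigma=\{0<\Re\om<\pi/2\}$ conformally onto the
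right half-plane slit along $(0,1]$. It takes the double strip $0<\Re\om<\pi$ onto the
whole half-plane, identifying $\om$ with $\pi-\om$. Hence an analytic function in the
double strip that is invariant under $\om\mapsto\pi-\om$ is an analytic function of $z$.
The points $\om=i\eta$ and $\om=\pi/2+i\eta$ correspond to $z=-i/\sinh\eta$ and
$z=1/\cosh\eta$. In particular,
\[
\|h\|_2^2=\int_0^\infty h\Bigl(\frac1{\cosh\eta}\Bigr)^2\ell(\eta)\,d\eta,\qquad
\ell(\eta)=\frac{\sinh\eta}{\cosh^2\eta}.
\]
Let $\om_0=\arcsin(1/x_0)$, so that $\e=e^{-\pi\mu/2}$ and $\e^\gamma=e^{-\mu\om_0}$. For a
bounded harmonic function $U$ in $\Sigma$ with $U(\bar\om)=U(\om)$, the Poisson formula is
\begin{equation}\label{P}
U(\om_0)=\int_0^\infty U(i\eta)p(\eta)\,d\eta+\int_0^\infty U\Bigl(\frac\pi2+i\eta\Bigr)q(\eta)\,d\eta,
\end{equation}
where
\[
p(\eta)=\frac{\sin2\om_0}{\pi(\sinh^2\eta+\sin^2\om_0)},\qquad
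q(\eta)=\frac{\sin2\om_0}{\pi(\sinh^2\eta+\cos^2\om_0)}
\]
have integrals $1-\gamma$ and $\gamma$. The formula remains valid if $U$ has polynomial
growth and finitely many logarithmic singularities on the boundary.

Put $\de=1$ in case (b) and $\de=1/x_0$ in case (c). Let $\de_*\in\{0,1\}$ be the limit of
$\de$, and set
\[
\la=\mu\de\to\infty,\qquad\nu=\mu\de^2\to\nu_*,\qquad
\Gamma=\sqrt{\frac{1+\nu}\la}=\sqrt{\de+\frac1\la}.
\]
In case (b) we have $\nu_*=\infty$ and $\Gamma\to1$. We use the scaled variables
$\om=\de w$, $\eta=\de u$, $t=\nu\tau$. Then
$\mu\eta+t/\sinh\eta=\la(u+\tau Y_\de(u))$, where
\[
Y_\de(u)=\frac\de{\sinh\de u},\qquad
\tau_\de(u):=-\frac1{Y_\de'(u)}=\frac{\sinh^2\de u}{\de^2\cosh\de u}.
\]
For $\de=0$ these mean $Y_0=1/u$ and $\tau_0=u^2$. The function $\tau_\de$ increases from
$0$ to $\infty$; let $u_\de$ be its inverse. The phase $u+\tau Y_\de(u)$ has the single
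critical point $u_\de(\tau)$, and we denote its critical value by $\Phi_\de(\tau)$. We
write $\tau_*=\tau_{\de_*}$ and $r=\sqrt{2\pi\tau_*/\tau_*'}$. In formulas containing both
$\tau$ and a free variable $u$, they are related by $\tau=\tau_*(u)$.

Both bounds on $D$ depend on the integral
\[
\CI_\la[b](\tau)=\sqrt\la\int_0^\infty b(u)e^{i\la(u+\tau Y_\de(u))}du .
\]

\begin{lemma}\label{lem:osc}
Let $0\le\de\le1$ and $\la\ge1$, and let $b\in C^\infty[0,\infty)$ satisfy
\begin{equation}\label{bdecay}
|b|+|b'|+|b''|\le K_0(1+u)^{-7}e^{-2\de u}.
\end{equation}
\begin{itemize}
\item[(i)] $|\CI_\la[b](\tau)|\le KK_0(1+\tau)^{-2}$ for all $\tau\ge0$, with $K$ absolute.
\item[(ii)] Suppose that $\la\to\infty$, $\de\to\de_*$, and $b\to b_*$ in
$C^\infty_{\rm loc}(0,\infty)$, with $K_0$ fixed. Then, uniformly in $\tau\ge0$,
\[
\CI_\la[b](\tau)=e^{i\la\Phi_\de(\tau)+i\pi/4}\,r(u)b_*(u)+o(1)(1+\tau)^{-7/4}.
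\]
The main term is $O((1+\tau)^{-2})$ and tends to $0$ as $\tau\to0$; at $\tau=0$ it is
taken to be $0$.
\end{itemize}
\end{lemma}
The proof is given in Appendix~\ref{app:osc}.

In the variable $w$ the strip $\Sigma$ and the point $\om_0$ have limits $\Sigma_*$ and
$w_*$. In case (b), $\Sigma_*=\Sigma$ and $w_*=\arcsin(1/x_*)$. In case (c),
$\Sigma_*=\{\Re w>0\}$ and $w_*=1$. Let $p_*(u)=\lim\de p(\de u)$ and
$\beta=\int_0^\infty p_*$. In case (b), $\beta=1-\gamma(x_*)$, and we put $q_*=\lim q$. In
case (c), $p_*(u)=2/(\pi(1+u^2))$ and $\beta=1$. Define the probability density
\[
\rho(\tau)=\frac{p_*(u)}{\beta\tau_*'(u)},
\]
and let $S$ and $a$ be given by Lemma~\ref{lem:S} for this $\rho$ and for $\nu_*$. Define
$M$ on the nonreal part of $\partial\Sigma_*$ by
\begin{equation}\label{M}
M(\pm iu)=\frac{r(u)p_*(u)}{\beta S(\tau)}=\frac{2\pi\tau\,a(\tau)}{r(u)},\qquad
M\Bigl(\frac\pi2\pm i\eta\Bigr)=\sqrt{\frac{q_*(\eta)}{2(1-\beta)\ell(\eta)}},
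\end{equation}
where the second formula is used only in case (b). Let $\ln\CM$ be the integral of
$\ln M$ with respect to the harmonic measure of $\Sigma_*$ at $w_*$.

\begin{theorem}\label{th:bulk}
In cases (b) and (c), $D\sim\CM\,\Gamma e^{-\mu\om_0}$.
\end{theorem}
The proof occupies the next three subsections.

\subsection{Test functions}
We use the functions
\begin{equation}\label{G}
G(\om)=\Bigl(\frac{\sin2\om}{2\de}\Bigr)^2e^{\om^2}\psi\Bigl(\frac\om\de\Bigr),\qquad
G_*(w)=\lim G(\de w),
\end{equation}
where $\psi$ does not depend on $\e$ and is of one of two types:
\begin{itemize}
\item[(A)] $\psi(w)=(1+w)^{-10}e^{P(\zeta(w))}$, where $P$ is a real polynomial,
$\zeta=\tan(w/4)$ in case (b), and $\zeta=1/(1+w)$ in case (c);
\item[(B)] $\psi(w)=\int e^{\xi w}\chi(\xi)\,d\xi$, where $\chi\in C_c^\infty(-R,R)$ is real.
\end{itemize}
Thus $G_*=G$ in case (b) and $G_*=w^2\psi$ in case (c). Put $R=0$ for type (A). For both
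types $|\psi(w)|\le K(1+|w|)^{-10}e^{R\Re w}$ when $0\le\Re w\le\pi/\de$. With
$\eta=\Im\om$, this gives
\begin{align}
|G(\om)|&\le Ke^{R\Re\om/\de},&&0\le\Re\om\le\pi,\label{G1}\\
|G(\om)|&\le K\de^8|\sin2\om|^2e^{-\eta^2}e^{R\Re\om/\de},&&\pi/2\le\Re\om\le\pi.\label{G2}
\end{align}
On the imaginary axis $\psi$, $\psi'$ and $\psi''$ are $O((1+|w|)^{-10})$, and
\begin{equation}\label{G3}
G(\pm i\de u)=-\tau_\de(u)\cosh^3(\de u)\,e^{-\de^2u^2}\psi(\pm iu).
\end{equation}
The function $\de p(\de u)$ and its first two derivatives are uniformly bounded. It
follows that Lemma~\ref{lem:osc} applies to $b=\de p(\de u)G(i\de u)$ and to
$b=G(-i\de u)/\tau_\de(u)$.

\begin{lemma}\label{lem:szego}
For each $\kappa>0$ and each choice of sign there is $\psi$ of type (A) such that
$|G_*|\le M^{\pm1}$ on $\partial\Sigma_*\setminus\R$ and $G_*(w_*)\ge e^{-\kappa}\CM^{\pm1}$.
\end{lemma}
\begin{proof}
Let $G^0$ be the function $G_*$ corresponding to $P=0$. It has double zeros at the real
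boundary points. At infinity it has Gaussian decay in case (b) and is of order
$|w|^{-8}$ in case (c). The function $\ln|G^0|$ is the Poisson integral of its boundary
values.

By (\ref{Sbd}), $u^{3/2}/K\le M(iu)\le K$ for small $u$. In case (b),
$M(\pi/2+i\eta)\asymp\eta^{-1/2}$ for small $\eta$, and $\ln M=O(|w|)$ at infinity. In case
(c), $u^{-3/2}/K\le M(iu)\le Ku^{1/2}$ for large $u$. Hence $U=\ln(M^{\pm1}/|G^0|)$ is
bounded below and integrable with respect to harmonic measure.

The map $\zeta$ takes $\Sigma_*$ onto a Jordan domain, and $U$ is continuous on its
boundary except at finitely many points. By monotone convergence, $U$ has a continuous
symmetric minorant whose integral is within $\kappa/2$ of that of $U$. Every continuous
real function on a Jordan curve is a uniform limit of real parts of polynomials
\cite{walsh}. So there is a polynomial $P$ with $\Re P(\zeta)\le U$ whose integral is
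within $\kappa$ of that of $U$. By symmetry we may take $P$ real. Then
$G_*=G^0e^{P(\zeta)}$ has the required properties.
\end{proof}

\subsection{The upper bound}
Fix $\kappa>0$ and choose $\psi$ of type (A) with $|G_*|\le1/M$ and
$G_*(w_*)\ge e^{-\kappa}/\CM$. Let $\si$ be admissible in (\ref{D}) and have compact
support, and let $h=\CL\si$. Formula (\ref{P}), applied to the real part of
$h(1/\sin\om)G(\om)e^{\mu\om}$, gives
\begin{multline}\label{ident}
h(x_0)G(\om_0)e^{\mu\om_0}=\frac1{\sqrt\la}\int\Re\,\CI_\la[b]\,d\si^\nu\\
+\frac1\e\int_0^\infty h\Bigl(\frac1{\cosh\eta}\Bigr)
\Re\Bigl[G\Bigl(\frac\pi2+i\eta\Bigr)e^{i\mu\eta}\Bigr]q(\eta)\,d\eta,
\end{multline}
where $b(u)=\de p(\de u)G(i\de u)$.

By (\ref{M}), $r|b_*|\le\beta S$. By Lemma~\ref{lem:osc} there is a compact
$J\subset(0,\infty)$ outside which $r|b_*|\le\kappa/(1+\tau)$. Using
Lemmas~\ref{lem:osc} and~\ref{lem:N}, (\ref{Sdual}) and (\ref{scale}), we obtain,
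uniformly in $\si$,
\[
\int|\CI_\la[b]|\,d|\si^\nu|\le\beta\int_JS\,d|\si^\nu|+(\kappa+o(1))\int\frac{d|\si^\nu|}{1+\tau}
\le(\beta+\kappa+o(1))\sqrt{1+\nu}.
\]
So the first term in (\ref{ident}) is at most $(\beta+\kappa+o(1))\Gamma$.

Since $\|h\|_2\le\e$, the square of the second term is at most
\[
\int_0^\infty\Bigl(\Re\Bigl[G\Bigl(\frac\pi2+i\eta\Bigr)e^{i\mu\eta}\Bigr]\Bigr)^2\frac{q^2}\ell\,d\eta .
\]
In case (b), by the Riemann--Lebesgue lemma and (\ref{M}), this tends to
\[
\frac12\int_0^\infty|G|^2\frac{q_*^2}\ell\,d\eta\le(1-\beta)\int_0^\infty q_*\,d\eta=(1-\beta)^2 .
\]
In case (c) it is $O(\de^{16})=o(\Gamma^2)$ by (\ref{G2}). In both cases the second term is
at most $(1-\beta+o(1))\Gamma$. Since $G(\om_0)\to G_*(w_*)$, we conclude that
\[
\limsup\frac{De^{\mu\om_0}}\Gamma\le(1+\kappa)e^\kappa\CM .
\]
Letting $\kappa\to0$ proves the upper bound in Theorem~\ref{th:bulk}.

\subsection{The lower bound}
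For an odd integer $j\ge1$ and a function $\psi_j$ of type (A) or (B), let $G_j$ be given by
(\ref{G}), and define
\begin{equation}\label{hj}
h_j(z)=G_j(\om)e^{-j\mu\om}+G_j(\pi-\om)e^{-j\mu(\pi-\om)},\qquad z=\frac j{\sin\om}.
\end{equation}
For each $\e$ this function is analytic and $O((1+|z|)^{-2})$ in the right half-plane, and
real on $(0,\infty)$. Hence $h_j=\CL\si_j$ with a real density $\si_j$. The next lemma
shows that $\si_j$ is the $j$th harmonic of one fixed oscillation.

\begin{lemma}\label{lem:wave}
We have $N_\nu\bigl(\la^{-1/2}\si_j^\nu-2\Re(A_je^{ij\la\Phi_\de})\bigr)\to0$, where
\[
A_j(\tau)=\frac{\sqrt j\,e^{i\pi/4}\,r(u)}{2\pi\tau}\,G_{j*}(-iu).
\]
As $\psi_j$ ranges over type (B), the functions $A_j$ form a dense subset of the complex
space $X=L^2((0,\infty);(1+\tau)^2d\tau)$.
\end{lemma}
\begin{proof}
In the inversion formula $\si_j(t)=\pi^{-1}\Re\int_0^\infty h_j(iy)e^{ity}dy$ substitute
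$y=j/\sinh\de u$, that is, $\om=-i\de u$. Then $|dy|=j\,du/(\de\tau_\de(u))$. The
contribution of the first term of (\ref{hj}) to
$\la^{-1/2}\si_j^\nu(\tau)=\la^{-1/2}\nu\si_j(\nu\tau)$ is
\[
\frac{\sqrt j}\pi\,\Re\,\CI_{j\la}[b](\tau),\qquad b(u)=\frac{G_j(-i\de u)}{\tau_\de(u)}.
\]
By Lemma~\ref{lem:osc} it differs from $2\Re(A_je^{ij\la\Phi_\de})$ by $o(1)$ in $X$, and
hence in $N_\nu$. By (\ref{G2}) and Plancherel's theorem, the contribution of the second
term to $\si_j$ has $L^2$ norm $O(e^{-\pi\mu(j-R/\la)})$. By Hilbert's inequality and
(\ref{scale}) it is negligible, since $\Gamma$ is bounded.

Any function in $C_c^\infty(0,\infty)$, extended to $\R$ by conjugate symmetry, is the
Fourier transform of a real Schwartz function. It is therefore a limit of functions
$\psi_j(-iu)$ of type (B) in the Schwartz topology. By (\ref{G3}), $A_j$ is $\psi_j(-iu)$
times a fixed smooth nonvanishing factor, and the corresponding $A_j$ converge in $X$. So
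the closure of the set of all $A_j$ contains $C_c^\infty(0,\infty)$.
\end{proof}

Fix $\kappa>0$ and choose $\psi_1$ of type (A) with $|G_{1*}|\le M$ and
$G_{1*}(w_*)\ge e^{-\kappa}\CM$. Then $A_1\in X$, and $|A_1|\le a$ by (\ref{M}). Write
$A_1=|A_1|e^{i\varphi}$ with $\varphi$ smooth. Fix $n\ge2$. In terms of the Fej\'er kernel
$\mathsf F_n(\vartheta)=\sum_{|j|<n}(1-|j|/n)e^{ij\vartheta}\ge0$, put
\[
\Pi(\vartheta)=\frac n{2(n-1)}\bigl(\mathsf F_n(\vartheta)-\mathsf F_n(\vartheta+\pi)\bigr)
=2\sum_{j<n,\ j\text{ odd}}\frac{n-j}{n-1}\cos j\vartheta .
\]
The mean value $\bar\Pi$ of $|\Pi|$ is at most $n/(n-1)$. For odd $j$ with $3\le j<n$
choose $\psi_j$ of type (B) so that $A_j$ is within $n^{-2}$ of
$\frac{n-j}{n-1}|A_1|e^{ij\varphi}$ in $X$. Our competitor is
\[
\si=\Gamma\sum_{j<n,\ j\text{ odd}}\si_j .
\]

We first estimate $N(\si)$. By (\ref{scale}) and Lemmas~\ref{lem:wave} and~\ref{lem:N},
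\[
N(\si)=N_\nu\Bigl(\la^{-1/2}\sum_j\si_j^\nu\Bigr)\le
N_\nu\bigl(|A_1|\,\Pi(\la\Phi_\de+\varphi)\bigr)+\frac6n+o(1).
\]
Let $J\subset(0,\infty)$ be a compact interval. On $J$ the derivative
$\Phi_\de'=Y_\de\circ u_\de$ is bounded away from zero and $\Phi_\de''$ is bounded,
uniformly in $\de$. Integration by parts shows that $e^{ik(\la\Phi_\de+\varphi)}$ tends
weakly to $0$ in $L^2(J)$ for every integer $k\ne0$. Approximating $|\Pi|$ uniformly by
trigonometric polynomials, we see that $|\Pi(\la\Phi_\de+\varphi)|$ tends weakly to
$\bar\Pi$. The kernel $k_{\nu_*}(\tau+\tau')$ defines a compact operator on $L^2(J)$. With
Lemma~\ref{lem:N}(ii) this gives
\[
N_\nu\bigl(\mathbf 1_J|A_1|\,\Pi(\la\Phi_\de+\varphi)\bigr)\to
\bar\Pi\,N_{\nu_*}(\mathbf 1_J|A_1|)\le\frac n{n-1}N_{\nu_*}(a)=\frac n{n-1}.
\]
By Lemma~\ref{lem:N}(i), the part outside $J$ is uniformly small when $J$ is large. Hence
\begin{equation}\label{Nsig}
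\limsup N(\si)\le\frac n{n-1}+\frac6n .
\end{equation}

Next we show that the higher harmonics are negligible on $(0,1)$ and at $x_0$. In
(\ref{hj}) the points $z\in(0,1)$ correspond to $\Re\om=\pi/2$, and $z=x_0$ corresponds to a
point with $\om_0\le\Re\om\le\pi/2$. For $j\ge3$ and $\la\ge R$, inequality (\ref{G1})
therefore gives
\[
\|h_j\|_2\le K\e^2,\qquad|h_j(x_0)|\le Ke^{-2\mu\om_0}.
\]
Here $\mu\om_0\to\infty$. For the first harmonic,
$h_1(x_0)\sim G_{1*}(w_*)e^{-\mu\om_0}$ and
\[
\|h_1\|_2^2=4\e^2\int_0^\infty\Bigl(\Re\Bigl[G_1\Bigl(\frac\pi2+i\eta\Bigr)e^{-i\mu\eta}\Bigr]\Bigr)^2\ell\,d\eta .
\]
In case (b), $\e^{-2}\|h_1\|_2^2\to2\int|G_1|^2\ell\,d\eta\le1$ by the Riemann--Lebesgue
lemma and (\ref{M}). In case (c), $\|h_1\|_2=o(\e)$ by (\ref{G2}). Thus
\[
\|\CL\si\|_2\le(1+o(1))\e,\qquad\CL\si(x_0)\ge(e^{-\kappa}\CM+o(1))\,\Gamma e^{-\mu\om_0}.
\]
By (\ref{Nsig}), the measure $\si/(1+9/n)$ is admissible in (\ref{D}) for small $\e$.
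Taking the lower limit, and then letting $n\to\infty$ and $\kappa\to0$, completes the proof
of Theorem~\ref{th:bulk}.

\subsection{Evaluation of the constant}
In case (c) we have $\rho=\rho_0$ and $r=\sqrt{\pi u}$. Since $\int p_*\ln u\,du=0$ and
$\int p_*\ln p_*\,du=-\ln2\pi$, formula (\ref{M}) gives $\CM=V(\nu_*)/(2\sqrt\pi)$. This
proves Theorem~\ref{th:all}(c).

In case (b) the constant depends only on $x_*$, so we may take $x_0=x_*$. The function
\[
Q(\om)=\frac{\sin2\om_0\,\sin^2\om}{\pi\sin^2(\om+\om_0)\cos\om}
\]
has modulus $\tau_1p$ on the left side of $\Sigma$ and $q/\ell$ on the right side. By
(\ref{M}), $M^2=2\pi|Q|\rho/(\beta S^2)$ on the left and $M^2=|Q|/(2\gamma)$ on the right.
Applying (\ref{P}) to $\ln|Q|$, we find
\[
\CM^2=Q(\om_0)(2\gamma)^{-\gamma}\Bigl(\frac{2\pi}\beta\Bigr)^\beta
\exp\Bigl(\beta\int\rho\ln\rho\,d\tau-2\beta\Theta_\infty(\rho)\Bigr),\quad
Q(\om_0)=\frac{x_0}{2\pi(x_0^2-1)}.
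\]
In Appendix~\ref{app:ent} we deduce from Lemma~\ref{lem:WH} that
\begin{equation}\label{ent}
\int\rho\ln\rho\,d\tau-2\Theta_\infty(\rho)=\frac1\theta\int_0^\theta\ln\frac{F(\phi)}\pi\,d\phi .
\end{equation}
Since $\beta=1-\gamma=2\theta/\pi$, it follows that $\CM=C(x_0)$. This proves
Theorem~\ref{th:all}(b).

In this notation the Hardy space constant of \cite[Theorem 4.1]{BG} satisfies
$C_*^2=Q(\om_0)(2\gamma)^{-\gamma}(\pi/\beta)^\beta$. Therefore
\[
\frac{C(x_0)}{C_*(x_0)}=\exp\left(\frac1\pi\int_0^\theta\ln\frac{2F(\phi)}\pi\,d\phi\right).
\]
This ratio tends to $1$ as $x_0\to1$, and to
$2^{-1/4}\pi^{-1/2}e^{2\mathbf G/\pi}\approx0.85$ as $x_0\to\infty$.

\section{The $\si$-problem near the end-point}
We now prove Theorem~\ref{th:all}(a), so $\theta\to0$. Define
\[
W(\mu)=\int_0^\mu I_0(\xi\theta)^2\xi\,d\xi=\frac{\mu^2}2\bigl(I_0(\mu\theta)^2-I_1(\mu\theta)^2\bigr).
\]
We must show that $D\sim\e\sqrt{W(\mu)}$. From $I_0(x)\asymp e^x/\sqrt{1+x}$ we get
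\begin{equation}\label{W}
W'(\mu)\asymp\frac{e^{2\mu\theta}}{\theta+1/\mu},\qquad
W(\mu)\asymp\frac{e^{2\mu\theta}}{(\theta+1/\mu)^2}.
\end{equation}
Consequently $W'(\mu)$ and $e^{2\mu\theta}$ are $o(W(\mu))$, and $W(\mu+R)\sim W(\mu)$ for
fixed $R$.

Let $[g]^2=\int_0^\infty|g(\eta)|^2\eta\,d\eta$. We use the Paley--Wiener theorem for the
Hankel transform \cite{griffith}. It says that the even entire functions $g$ of exponential
type at most $L$ with $[g]<\infty$ are exactly the functions
$g(\eta)=\int_0^Lc(\xi)J_0(\xi\eta)\xi\,d\xi$ with $[c]<\infty$, and that $[g]=[c]$. For
such $g$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{PW}
|g(i\theta)|\le[g]\sqrt{W(L)}.
\end{equation}

For the upper bound, let $\si$ be admissible with compact support, and put
\[
f(\eta)=e^{-\eta^2}\CL\si(1/\cosh\eta).
\]
This function is even and analytic for $|\Im\eta|<\pi/2$. We have $[f]\le\e$, because
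$\eta e^{-2\eta^2}\le\ell(\eta)$. Shifting the contour in
$\hat f(\xi)=\int f(\eta)e^{i\xi\eta}d\eta$ to $\Im\eta=\pi/2$, we obtain for $\xi\ge1$, with
$\de=1$,
\[
\hat f(\xi)=\frac{2e^{-\pi\xi/2}}{\sqrt\xi}\int\Re\,\CI_\xi[b]\,d\si^\xi,\qquad
b(u)=e^{-(u+i\pi/2)^2}.
\]
The same formula, with $b$ replaced by $i(u+i\pi/2)b$, holds for $\hat f'$. By
Lemmas~\ref{lem:osc}(i) and~\ref{lem:N}(i) and by (\ref{scale}),
\[
|\hat f(\xi)|+|\hat f'(\xi)|\le Ke^{-\pi|\xi|/2},\qquad|\xi|\ge1 .
\]
Fix $R>0$ and a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Write $f=f_1+f_2$, where $\hat f_2(\xi)=\chi(|\xi|-\mu-R)\hat f(\xi)$. By
Plancherel's theorem and Fourier inversion,
\[
[f_2]\le K\e e^{-\pi R/2},\qquad|f_2(i\theta)|\le K\e e^{\mu\theta}.
\]
The function $f_1$ is even and entire, of type at most $\mu+R+1$. Hence (\ref{PW}) gives
\[
e^{\theta^2}|\CL\si(x_0)|=|f(i\theta)|\le\e(1+Ke^{-\pi R/2})\sqrt{W(\mu+R+1)}+K\e e^{\mu\theta}.
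\]
Since $R$ is arbitrary, $D\le(1+o(1))\e\sqrt{W(\mu)}$.

For the lower bound, define $h$ in the right half-plane by
\[
h\Bigl(\frac1{\cosh\eta}\Bigr)=\frac{\e\,e^{-\eta^2}\cosh\eta}{\sqrt{W(\mu)}}\,g(\eta),\qquad
g(\eta)=\int_0^\mu I_0(\xi\theta)J_0(\xi\eta)\xi\,d\xi .
\]
It is analytic because the right-hand side is even in $\eta$. We have
$[g]^2=g(i\theta)=W(\mu)$ and $e^{-2\eta^2}\sinh\eta\le\eta$. So $\|h\|_2\le\e$ and
$h(x_0)\sim\e\sqrt{W(\mu)}$. For $|\Im\eta|\le\pi/2$,
\[
|g(\eta)|\le I_0(\mu\theta)\int_0^\mu I_0(\pi\xi/2)\xi\,d\xi\le\frac K\e\sqrt{W'(\mu)} .
\]
Thus $|h(z)|\le o(1)/(1+|z|)$. By (\ref{H2}), $h=\CL\si$ with $N(\si)\to0$. So $\si$ is
admissible for small $\e$, and part (a) is proved.

\section{The $\si$-problem at large distances}
It remains to prove Theorem~\ref{th:all}(d). A finite measure $\si$ on $[0,\infty)$ is the
image under $u\mapsto u^2$ of an even measure $\fm$ on $\R$ with the same total variation.
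By Parseval's formula,
\begin{equation}\label{heat}
\CL\si(1/w)=\int e^{-u^2/w}d\fm(u)=
\sqrt{\frac w\pi}\int_0^\infty e^{-w\xi}\,\frac{\widehat\fm(2\sqrt\xi)}{\sqrt\xi}\,d\xi,\qquad\Re w>0 .
\end{equation}

We begin with the upper bound. Since CMFs are nonincreasing, in (\ref{fg}) we have
$|f(x_0)-g(x_0)|\le\max(\|f\|_2,\|g\|_2)\le(1+\e)/2$. This settles the case $\la_*=0$.

Let $\la_*>0$. Denote the given sequence by $(\e_n,x_n)$, and let $h_n=\CL\si_n$ be admissible
in (\ref{D}) and extremal up to $o(1)$. Then $\int e^{-t}d|\si_n|\le N(\si_n)\le1$. After
passing to a subsequence, the images of $e^{-t}\si_n$ under $t\mapsto x_nt$ converge
weak-$*$ to a measure $\si$ of total variation at most $1$. Then
$h_n(x_nz)\to\CL\si(z)$ for every $z>0$.

Given any sequence $z_k\to0^+$, choose $n=n_k$ so large that $x=x_nz_k$ satisfies
\[
x\to\infty,\quad\frac{\mu_n}{x^2}\to0,\quad\Bigl|\frac{\mu_n}x-\frac{\la_*}{z_k}\Bigr|\le1,\quad
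|h_n(x)-\CL\si(z_k)|\le e^{-\la_*/z_k}.
\]
Part (c) gives $h_n(x)=o(e^{-\mu_n/x})$. Hence $\CL\si(1/w)=O(e^{-\la_*w})$ as
$w\to+\infty$. By (\ref{heat}), the entire function of exponential type
\[
\int_0^{\la_*}e^{w(\la_*-\xi)}\,\widehat\fm(2\sqrt\xi)\,\xi^{-1/2}d\xi
\]
is bounded on both coordinate axes and tends to $0$ as $w\to-\infty$. By the
Phragm\'en--Lindel\"of principle it vanishes. So $\fm$ is admissible in (\ref{E}), and
$\lim h_n(x_n)=\CL\si(1)\le\CE(\la_*)$.

For the lower bound we first regularize a nearly extremal measure $\fm$ in (\ref{E}). Each
of the following operations changes $\int e^{-u^2}d\fm$ by as little as we wish. If
$\la_*>0$, a small dilation widens the spectral gap. If $\la_*=0$, take half the difference
of unit masses at $0$ and at a distant point. Subtract its convolution with
$\kappa k(\kappa u)$, where $k$ is a real Schwartz function with $\hat k=1$ near $0$, and
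renormalize. The convolution has total variation $O(\kappa)$, and this creates a gap. Next
multiply $\fm$ by a slowly varying band-limited Schwartz function with values in $[0,1]$,
convolve with a narrow band-limited Schwartz probability density, and take the even part.

We may thus assume that $\widehat\fm\in C_c^\infty(\{|\xi|>2\sqrt{\la'}\})$ for some
$\la'>\la_*$. By (\ref{heat}), $\CL\si(1/w)=\sqrt w\,\psi(w)$, where $\psi$ is entire and
\[
|\psi(w)|+|\psi'(w)|\le K(1+|w|)^{-4}e^{-\la'\Re w},\qquad\Re w\ge0 .
\]
With $z=1/\sin\om$, define
\[
h(z)=\sqrt{\frac{x_0}z}\,\bigl(\Psi(\om)+\Psi(\pi-\om)\bigr),\qquad
\Psi(\om)=\psi(x_0\om)\,e^{\om^2}\cos^2\frac\om2 .
\]
Then $h(x_0)\to\psi(1)=\int e^{-u^2}d\fm$, and
$\|h\|_2\le K\sqrt{x_0}\,e^{-\pi\la'x_0/2}=o(\e)$.

We compare $h$ with $h_0(z)=\CL\si(z/x_0)=\sqrt{x_0/z}\,\psi(x_0\sin\om)$. The measure of
$h_0$ has total variation at most $1$, so its norm $N$ is at most $1$. The difference
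$h-h_0$ is bounded and is $O(|z|^{-2})$ at infinity, so it lies in $H^2$. Using the mean
value theorem for $\eta\le1$, and estimating each term separately for $\eta\ge1$, we get
\[
|\Psi(i\eta)+\Psi(\pi-i\eta)-\psi(ix_0\sinh\eta)|\le K\eta^2(1+x_0\eta)^{-3}.
\]
Therefore
\[
\int_0^\infty|(h-h_0)(iy)|^2dy\le Kx_0\int_0^\infty\frac{\eta^4\coth\eta}{(1+x_0\eta)^6}\,d\eta=O(x_0^{-3}).
\]
By (\ref{H2}), $h$ is the Laplace transform of a measure with $N\le1+o(1)$. Hence
$\liminf D\ge\CE(\la_*)$. This completes the proof of Theorem~\ref{th:all}, and with it
that of Theorem~\ref{th:main}.

\appendix
\section{Asymptotics of $\CI_\la[b]$ for large $\la$}\label{app:osc}
Here we prove Lemma~\ref{lem:osc}. Let $g(u)=u+\tau Y_\de(u)$. Its derivative
$g'=1-\tau/\tau_\de$ is nondecreasing, and
$\tau_\de'/\tau_\de=\de(2\coth\de u-\tanh\de u)\ge1/u$. Hence
\[
g''\ge\frac1{2u}\ \text{ if }\tau_\de(u)\le2\tau,\qquad
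g'\ge\frac12\ \text{ if }\tau_\de(u)\ge2\tau,\qquad
|g'|\ge\frac\tau{2\tau_\de(u)}\ \text{ if }\tau_\de(u)\le\frac\tau2 .
\]
By van der Corput's lemma \cite[Ch.~VIII, \S1]{stein}, the integral of $e^{i\la g}$ over an
interval is at most $K/(\la\inf|g'|)$ when $g'$ is monotone, and at most
$K(\la\inf|g''|)^{-1/2}$. Thus $Z(u)=\sqrt\la\int_0^ue^{i\la g}$ satisfies
\begin{equation}\label{Z}
|Z(u)|\le K\Bigl(\sqrt{\min(u,u_\de(2\tau))}+\la^{-1/2}\Bigr),
\end{equation}
and also $|Z(u)|\le K\tau_\de(u)/\tau$ if $\tau\ge2\tau_\de(u)$. Together these give
$(1+\tau)|Z|\le K(1+u)(1+\tau_\de)$. Since $\CI_\la[b]=-\int b'Z\,du$, we obtain
\begin{equation}\label{I1}
|\CI_\la[b](\tau)|\le\frac K{1+\tau}\int_0^\infty|b'|(1+u)(1+\tau_\de)\,du .
\end{equation}
The identity $\tau=\tau_\de(1-g')$ and an integration by parts, in which
$\tau_\de(0)=0$ removes the boundary term, give
\[
\tau\,\CI_\la[b]=\CI_\la[\tau_\de b]+\frac1{i\la}\CI_\la[(\tau_\de b)'].
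\]
The function $\tau_\de$ and its first two derivatives are bounded by $K(1+u)^2e^{\de u}$. By
(\ref{bdecay}), the integral in (\ref{I1}) is at most $KK_0$ for each of $b$, $\tau_\de b$ and
$(\tau_\de b)'$. This proves (i).

For (ii), first let $\tau$ range over a compact subset of $(0,\infty)$. Choose
$\chi\in C_c^\infty(0,\infty)$ equal to $1$ on a neighborhood of an interval containing all
the critical points $u_\de(\tau)$. On the support of $1-\chi$ the derivative $g'$ is bounded
away from zero, so van der Corput's lemma gives $\CI_\la[(1-\chi)b]=O(\la^{-1/2})$. On the
support of $\chi$, the phases and amplitudes are bounded in every $C^k$ and $g''$ is bounded
below. At the critical point $g''=\tau_\de'/\tau_\de$. The stationary phase formula, which is
uniform under these conditions \cite[Theorem 7.7.5]{horm}, gives
\[
\CI_\la[\chi b](\tau)=e^{i\la\Phi_\de(\tau)+i\pi/4}
\Bigl(b\sqrt{2\pi\tau_\de/\tau_\de'}\Bigr)(u_\de(\tau))+o(1).
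\]
This proves (ii) on compact sets. Together with (i) it shows that
$r|b_*|\le KK_0(1+\tau)^{-2}$.

For large $\tau$ the error multiplied by $(1+\tau)^{7/4}$ is therefore $O(\tau^{-1/4})$. For
small $\tau$ we have $u_\de(2\tau)\le K\sqrt\tau$. So (\ref{Z}) gives
$|\CI_\la[b]|\le KK_0(\tau^{1/4}+\la^{-1/2})$, while $r|b_*|\le KK_0\tau^{1/4}$. These two
bounds extend the uniform convergence to all $\tau\ge0$. \qed

\section{Evaluation of $\Theta_\infty$}\label{app:ent}
Here we prove (\ref{ent}) and compute $V(\infty)$. Let $s=\sin\theta$ and
$c=\cos\theta=1/x_0$. In case (b),
\[
\rho\,d\tau=\frac{sc\,d\eta}{\theta(\sinh^2\eta+c^2)},\qquad\tau=\frac{\sinh^2\eta}{\cosh\eta}.
\]
The substitution $\tanh\eta=\tan\phi/\tan\theta$, $0<\phi<\theta$, gives
$\rho\,d\tau=d\phi/\theta$ and
\[
\tau=\frac{c^2\sin^2\phi}{s\cos\phi\sqrt{s^2-\sin^2\phi}},\qquad
\frac{d\tau}{d\phi}=\frac{c^2\sin\phi\,(s^2+s^2\cos^2\phi-\sin^2\phi)}{s\cos^2\phi\,(s^2-\sin^2\phi)^{3/2}}.
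\]
To compute $T$ we use the elementary formula
\begin{equation}\label{three}
\int_0^\infty\frac{v^2\,dv}{(v^2+a_1^2)(v^2+a_2^2)(v^2+a_3^2)}=
\frac\pi{2(a_1+a_2)(a_2+a_3)(a_3+a_1)},\quad\Re a_k>0 .
\end{equation}
Put $v=\sinh\eta$ in (\ref{T}), and take $a_3=c$, $a_1a_2=\xi$ and
$a_1+a_2=y:=\sqrt{\xi^2+2\xi}$. We get
\[
T(\xi)=\frac{2sc}\theta\int_0^\infty\frac{v^2\,dv}{(v^4+\xi^2v^2+\xi^2)(v^2+c^2)}
=\frac{\pi sc}{\theta\,y\,(\xi+cy+c^2)}.
\]
In particular $T\ln T\in L^1$. Now substitute
\[
\xi=\frac{c^2(1-\cos\phi)}{s(s-\sin\phi)},\qquad0<\phi<\theta .
\]
Then
\[
y=\frac{c\sin\phi\,(s-\tan\frac\phi2)}{s(s-\sin\phi)},\qquad
\xi+cy+c^2=\frac{sc^2}{s-\sin\phi},\qquad
\frac{d\xi}{d\phi}=\frac{c^2\sin\phi\,(s-\tan\frac\phi2)}{s(s-\sin\phi)^2},
\]
so that $T\,d\xi=\pi\,d\phi/\theta$. By Lemma~\ref{lem:WH},
\[
\int\rho\ln\rho\,d\tau-2\Theta_\infty(\rho)=
\frac1\theta\int_0^\theta\ln\frac{d\xi/d\phi}{\pi\,d\tau/d\phi}\,d\phi .
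\]
The ratio of $d\xi/d\phi$ to $d\tau/d\phi$ is the function $F$ in (\ref{F}). This proves
(\ref{ent}).

For $\rho=\rho_0$, formula (\ref{three}) gives
$T(\xi)=2/\bigl(\sqrt{2\xi}\,(\xi+\sqrt{2\xi}+1)\bigr)$. Substituting
$\sqrt\xi=\sin\phi/\sin(\pi/4-\phi)$, $0<\phi<\pi/4$, we get $T\,d\xi=4\,d\phi$ and
$T=2\sqrt2\,\sin^3(\pi/4-\phi)/\sin\phi$. Since
$\int_0^{\pi/4}\ln\sin\phi\,d\phi=-\frac\pi4\ln2-\frac12\mathbf G$, it follows that
$\Theta_\infty(\rho_0)=-\frac14\ln2-2\mathbf G/\pi$. Hence
$V(\infty)=2^{1/4}e^{2\mathbf G/\pi}$.

\begin{thebibliography}{99}
\bibitem{bern} S.~Bernstein. Sur les fonctions absolument monotones.
{\em Acta Math.}, 52:1--66, 1929.

\bibitem{BG} H.~J. Brown and Y.~Grabovsky. On feasibility of extrapolation of completely
monotone functions. arXiv:2401.15178, 2024.

\bibitem{chandra} S.~Chandrasekhar. {\em Radiative Transfer}. Oxford University Press, 1950.

\bibitem{deto} L.~Demanet and A.~Townsend. Stable extrapolation of analytic functions.
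{\em Found. Comput. Math.}, 19:297--331, 2019.

\bibitem{girard} D.~Girard. The behavior of the norm of an automorphism of the unit disk.
{\em Pacific J. Math.}, 47:443--456, 1973.

\bibitem{GH1} Y.~Grabovsky and N.~Hovsepyan. Explicit power laws in analytic continuation
problems via reproducing kernel Hilbert spaces. {\em Inverse Problems}, 36:035001, 2020.

\bibitem{GH2} Y.~Grabovsky and N.~Hovsepyan. On feasibility of extrapolation of the complex
electromagnetic permittivity function using Kramers--Kronig relations.
{\em SIAM J. Math. Anal.}, 53:6993--7023, 2021.

\bibitem{griffith} J.~L. Griffith. Hankel transforms of functions zero outside a finite
interval. {\em J. Proc. Roy. Soc. New South Wales}, 89:109--115, 1956.

\bibitem{horm} L.~H\"ormander. {\em The Analysis of Linear Partial Differential Operators I}.
Springer, 1983.

\bibitem{isvy} A.~A. Istratov and O.~F. Vyvenko. Exponential analysis in physical phenomena.
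{\em Rev. Sci. Instrum.}, 70:1233--1257, 1999.

\bibitem{loz} G.~Ya. Lozanovskii. On some Banach lattices.
{\em Siberian Math. J.}, 10:419--431, 1969.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu. Dualizing Le Cam's method for functional estimation,
with applications to estimating the unseens. arXiv:1902.05616, 2019.

\bibitem{stein} E.~M. Stein. {\em Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{szego} G.~Szeg\H o. {\em Orthogonal Polynomials}. American Mathematical Society,
4th edition, 1975.

\bibitem{tref} L.~N. Trefethen. Quantifying the ill-conditioning of analytic continuation.
{\em BIT Numer. Math.}, 60:901--915, 2020.

\bibitem{walsh} J.~L. Walsh. The approximation of harmonic functions by harmonic polynomials
and by harmonic rational functions. {\em Bull. Amer. Math. Soc.}, 35:499--544, 1929.

\bibitem{widom} H.~Widom. Extremal polynomials associated with a system of curves in the
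complex plane. {\em Adv. Math.}, 3:127--232, 1969.
\end{thebibliography}
\end{document}
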